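\documentclass[twoside,12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prop}[1]{\vspace{0.3cm}\noindent{\bf Proposition #1}.\,}
\newcommand{\pf}{\vspace{0.3cm}\noindent{\bf Proof}.\,}
\newcommand{\eop}{\hfill$\Box$\vspace{0.3cm}}

\begin{document}

\title{On transformations between the $R$-matrix hierarchies of
matrix pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle

\begin{abstract}
We consider all continuous solutions $R$ of the modified Yang--Baxter
equation on $n\times n$ matrix pseudo-differential operators for which
$R+\frac12$ takes values in differential operators. They include every
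deformation of a standard $R$-matrix that involves finitely many
coefficients. Apart from a trivial case, the hierarchy of any such $R$ is
mapped to the standard hierarchy by a fixed conjugation followed by a
Darboux, a gauge and a reciprocal transformation. The map is a bijection
between the solutions that are formal series in the times. The Darboux
step is absent for $n=1$ and cannot be omitted for any $n\ge2$.
\end{abstract}

{\it PACS:} 02.30.Ik
\end{titlepage}

In \cite{GZ} G\"urses and Zheltukhin related the hierarchy of a deformed
$R$-matrix, found by Szablikowski and B\l aszak \cite{SB}, to a hierarchy
of Harry Dym type. Their transformation acts on vector fields. Later
Sergyeyev \cite{Ser} found changes of variables which take solutions of
the deformed hierarchy to solutions of the Harry Dym and mKdV type
hierarchies. Similar links are known for the standard $R$-matrices
\cite{ANPV,KO,OR} and for one more deformation \cite{KSO,SB}. Each of
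these results concerns particular $R$-matrices on scalar operators. We
construct a transformation of solutions without assuming any formula for
the $R$-matrix, and we allow matrix coefficients of any size.

Let $K$ be a field of real or complex functions of $x$ which contains $x$
and the constants and is closed under differentiation, for instance the
meromorphic functions in a domain. Linearity is over the constants unless
$K$ is mentioned. Let $M_n$ be the algebra of $n\times n$ matrices over
$K$, with matrix units $E_{ij}$. We identify $K$ with the scalar matrices.
Put
\begin{equation}
\g=\Bigl\{P=\sum_{i\le N}u_iD^i:\ u_i\in M_n,\ N\in{\bf Z}\Bigr\},
\qquad D=\frac{d}{dx}.
\end{equation}
We write $(P)_{=i}=u_i$ and $(P)_{\ge m}=\sum_{i\ge m}u_iD^i$, and define
$(P)_{<m}$ and the subspaces $\g_{\ge m}$, $\g_{\le m}$, $\g_{<m}$
similarly. An $R$-matrix is a linear map $R:\g\to\g$ satisfying the
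modified Yang--Baxter equation. In terms of $\Pi=R+\frac12$ this equation
reads
\begin{equation}\label{YB}
[\Pi P,\Pi P']=\Pi\bigl([\Pi P,P']+[P,\Pi P']-[P,P']\bigr).
\end{equation}
It holds, for example, for the projection onto a Lie subalgebra along
another one. The hierarchy of $R$ is the system
\begin{equation}\label{hier}
(L_j)_{t_i}=[\Pi L_i,L_j],\qquad [L_i,L_j]=0,\qquad i,j=1,\dots,r,
\end{equation}
where $r$ is arbitrary. For $L_j=L^j$ this is the usual Lax hierarchy.
Other commuting families give the flows of fractional powers and the
multicomponent hierarchies. By the {\it standard hierarchy} we mean
(\ref{hier}) with $\Pi P=(P)_{\ge0}$, that is, the matrix KP flows. The
general theory can be found in \cite{STS,BS}.

We say that $R$ is of {\it differential type} if
\begin{equation}\label{difftype}
\Pi(\g)\subset\g_{\ge0},\qquad \Pi(\g_{\le-M})=0\quad\mbox{for some }M.
\end{equation}
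The first condition says that the flows are generated by differential
operators. Given the first, the second says that $R$ is continuous with
respect to the filtration by order. We do not assume that $R$ is local or
that $\Pi$ is a projection. For $n=1$ the standard $R$-matrices
$\Pi P=(P)_{\ge m}$, $m=0,1,2$, are of this type, and so are the
deformations
\begin{equation}\label{known}
\Pi P=(P)_{\ge0}+\varepsilon(P)_{=-1},\qquad
\Pi P=(P)_{\ge1}+\varepsilon(P)_{=0}D
\end{equation}
of \cite{KSO,SB}. The second one is the subject of \cite{GZ,Ser}.

Let $\g'$ consist of those $P$ for which $\tr(P)_{=-1}$ is the derivative
of an element of $K$. It contains all commutators \cite{Ad}. We call $R$
{\it trivial} if $\Pi(\g')=0$. In that case the operators $\Pi L_i$ in
(\ref{hier}) do not depend on the times, so the evolution is linear.

Our main result, Proposition 5, transforms the hierarchy of every
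nontrivial $R$-matrix of differential type into the standard hierarchy. It
rests on a normal form for the operators $\Pi P-P$, given in
Proposition 4. This normal form is modelled on Stolin's description of the
rational $r$-matrices of $sl(n)$ by orders in the loop algebra \cite{St}.
In our case $D$ is not central and vector fields appear, so we have to
describe the relevant Lie subalgebras anew (Propositions 2 and 3).
Proposition 6 gives $R$-matrices for which gauge and reciprocal
transformations are not enough. We first check that (\ref{difftype})
covers all finite deformations.

\prop{1}{\it Let $\Pi P=(P)_{\ge0}+\rho(P)$ satisfy (\ref{YB}). Suppose
that $\rho(P)$ depends only on the coefficients $(P)_{=i}$ with $|i|<M$
and contains only the powers $D^i$ with $|i|<M$. Then $R$ is of
differential type.}

\pf The second condition in (\ref{difftype}) is clear. By (\ref{YB}) the
image of $\Pi$ is a Lie subalgebra, and
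$\g_{\ge M}\subset\Pi(\g)\subset\g_{\ge-M}$. Take $Y\in\Pi(\g)$ and
$P=x^{2M}D^M$. Both $[Y,P]$ and $PY$ lie in $\g_{\ge-M}$, hence so does
$YP$. If the lowest term of $Y$ were $yD^{-i}$ with $i\ge1$, the lowest
term of $YP$ would be $\binom{-i}{2M}(2M)!\,yD^{-i-M}$, which is not in
$\g_{\ge-M}$. So $Y\in\g_{\ge0}$.\eop

We call a subspace of $\g$ {\it open} if it contains some $\g_{\le-M}$,
and {\it bounded} if it is contained in some $\g_{\le M}$. If $P$ has
order $m\ne0$, then $[P,x]$ has order $m-1$. Since
$[P,xD^j]-x[P,D^j]=[P,x]D^j$, we get for every integer $j$
\begin{equation}\label{xtrick}
\max\bigl(\operatorname{ord}[P,D^j],\ \operatorname{ord}[P,xD^j]\bigr)
\ge m+j-1 .
\end{equation}

\prop{2}{\it An open Lie subalgebra $\al\subset\g$ which is not bounded
contains $\g'$.}

\pf Let $\al\supset\g_{\le-M}$, $M\ge2$. The subalgebra $\al\cap\g'$ is
open, and it is unbounded by (\ref{xtrick}) with $j=-M$. So we may assume
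that $\al\subset\g'$. Let $I_m$ be the space of the coefficients
$(P)_{=m}$ of all $P\in\al\cap\g_{\le m}$. It is enough to show that
\begin{equation}\label{Im}
I_m=M_n\quad(m\ne-1),\qquad
I_{-1}\supset\{u\in M_n:\ \tr u=b_x\mbox{ for some }b\in K\}.
\end{equation}
Indeed, we can then lower the order of any element of $\g'$ by subtracting
elements of $\al$, until we reach $\g_{\le-M}$.

Let $n=1$. If $a\in I_p$ and $b\in I_q$, then $pab_x-qa_xb\in I_{p+q-1}$.
Fix $m\ne-1$ and choose a nonzero $a\in I_p$ with $p>0$ and
$p\ge m+2M+2$. Put $q=p-M-1$ and $l=q-m-1\ge M$. Since $I_{-M}=I_{-l}=K$,
for all $b,c\in K$ we have
\[
h=pab_x+Ma_xb\in I_q,\qquad \Theta(b,c)=qhc_x+lh_xc\in I_m .
\]
Up to multiples of $bc$, $b_xc$ and $bc_x$, the expression $\Theta(b,c)$
equals $pa(qb_xc_x+lb_{xx}c)$. Hence
\[
\Theta(x^2b,1)-2\Theta(xb,x)+\Theta(b,x^2)=2pa(l-q)b=-2(m+1)pab ,
\]
and $I_m=K$. Now $1\in I_2$ and $b\in I_{-2}$ give $2b_x\in I_{-1}$.

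Let $n\ge2$. We first show that $I_p$ contains a nonscalar matrix for
arbitrarily large $p$. Suppose that $Y\in\al$ has large order $p$ and a
scalar leading coefficient $a$. For $b\in K$ the operator
$[Y,bE_{12}D^{-M}]$ has order at most $p-M-1$. The $(1,2)$ entry of its
coefficient of $D^{p-M-1}$ is $pab_x+cb$, where $c$ does not depend on
$b$. This is nonzero for $b=1$ or for $b=x$, as required.

Take a nonscalar $a\in I_p$. The sums of the commutators
$[\dots[a,u_1],\dots,u_s]$, $u_i\in M_n$, form a $K$-subspace $V_s$ for
each $s\ge1$. Since $[I_p,I_q]\subset I_{p+q}$, we have $V_s\subset I_m$
for all $m\le p-sM$. The sum of all $V_s$ is a nonzero ideal of the simple
algebra $sl_n(K)$, and the partial sums grow strictly until they
stabilize. So $V_1+\dots+V_{n^2}=sl_n(K)$. As $p$ is arbitrarily large,
$sl_n(K)\subset I_m$ for all $m$.

It remains to find the traces. Put $e=E_{11}-E_{22}$ and take elements
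$beD^p+\dots$ and $ceD^q+\dots$ of $\al$, where $b,c\in K$. Their
commutator gives an element of $I_{p+q-1}$ with trace $2(pbc_x-qb_xc)$.
For $(p,q,b)=(0,m+1,x)$ this trace is $-2(m+1)c$, and for
$(p,q,b)=(1,-1,1)$ it is $2c_x$. This proves (\ref{Im}).\eop

The basic bounded Lie subalgebra is
\begin{equation}
\n=\{aD+P:\ a\in K,\ P\in\g_{\le0}\}.
\end{equation}
It satisfies $[\n,\g_{\le m}]\subset\g_{\le m}$ for all $m$. It is
preserved by conjugation by $D^j$, and by any $G\in\g_{\le0}$ with
invertible $(G)_{=0}$.

The scalar pseudo-differential operators form a skew field $\mathcal E$.
Those of order at most zero form a noncommutative discrete valuation ring
$\cO$ with residue field $K$. The algebra $\g$ acts from the left on the
columns ${\mathcal E}^n$. A {\it lattice} is a right $\cO$-module
$\Lambda$ with $\cO^nD^{-j}\subset\Lambda\subset\cO^nD^j$ for some $j$. As
over any discrete valuation ring, $\Lambda/\Lambda D^{-1}$ has dimension
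$n$ over $K$, and any lift of a basis of this quotient is a basis of
$\Lambda$.

\prop{3}{\it For every open bounded Lie subalgebra $\al\subset\g$ there is
an invertible $S\in\g$ such that $S\al S^{-1}\subset\n$.}

\pf We look for a large associative algebra normalized by $\al$. Step 3
adapts the radical idealizer argument from the theory of hereditary orders
\cite[\S39]{Re}. The purpose of Step 2 is to make that argument compatible
with $\al$. Let $\g_{\le-M}\subset\al\subset\g_{\le M}$, $M\ge1$. Call a
subspace $\cV$ {\it invariant} if $[\al,\cV]\subset\cV$.

{\it Step 1.} For an open, bounded and invariant subspace $\cV$ put
\[
\cH(\cV)=\{P\in\g:\ P\cV\subset\cV\}.
\]
This is an associative algebra with unit. It is open because $\cV$ is open
and bounded, and it is bounded because $\cV$ contains a power of $D$ and
is bounded. It is invariant because $[Y,P]V=[Y,PV]-P[Y,V]$. In particular
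this applies to $\cH(\al)$, which contains $\g_{\le-2M}$.

A bounded associative algebra containing $\g_{\le-2M}$ lies in
$\g_{\le2M}$. Indeed, suppose that it contains an element $P$ with an
entry $P_{ij}$ of order greater than $2M$. The $(j,j)$ entries of the
powers of $E_{ji}D^{-2M}P$ are the powers of $D^{-2M}P_{ij}$, and their
orders are unbounded. So by Zorn's lemma there is a maximal bounded
invariant associative algebra $\cH\supset\cH(\al)$.

The additive span $\Lambda=\cH\cO^n$ is a lattice preserved by $\cH$.
Every $P\in\cH$ induces a $K$-linear map $\bar P$ of
$\Lambda/\Lambda D^{-1}$. Put
\[
\cN=\{P\in\cH:\ \tr(\bar P\bar P')=0\mbox{ for all }P'\in\cH\}.
\]
This is a two-sided ideal, and it has the following property:
\begin{equation}\label{nil}
\cN\mbox{ contains every ideal of $\cH$ whose elements induce nilpotent
maps.}
\end{equation}
The $K$-span of the maps $\bar P$, $P\in\cN$, is an algebra of traceless
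maps. In characteristic zero such an algebra is nilpotent, so
$\cN^n\Lambda\subset\Lambda D^{-1}$. Hence every open subspace contains a
power of $\cN$.

{\it Step 2.} We show that $\cN$ is open and invariant. Put $d=n^2+1$, and
let $\cI$ be the ideal of $\cH$ generated by all sums
\begin{equation}\label{alt}
\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,
P_{\sigma(1)}\cdots P_{\sigma(d)},\qquad P_i\in\cH .
\end{equation}
It is invariant by the Leibniz rule. An alternating $K$-multilinear map of
$d$ arguments vanishes on a space of dimension $n^2$, so $\cI\subset\cN$.
Now take $P_i=\theta^{i-1}D^{-m}$, where $\theta=xD$ and $m=2M+d$. These
operators lie in $\cH$, and $D^{-m}\theta=(\theta-m)D^{-m}$. For them
(\ref{alt}) is given by a Vandermonde determinant,
\[
\det\bigl((\theta-(j-1)m)^{i-1}\bigr)_{i,j=1}^d\,D^{-dm}
=\Bigl(\prod_{i<j}(i-j)m\Bigr)D^{-dm}.
\]
Thus $D^{-dm}\in\cI$ and $\cI\supset\g_{\le-2M-dm}$. So $\cN$ is open, and
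$\cN^s\subset\cI$ for some $s$.

Let $\delta=[Y,\cdot\,]$ with $Y\in\al$. For $P_1,\dots,P_s\in\cN$ we have
\[
\delta^s(P_1\cdots P_s)\equiv s!\,\delta P_1\cdots\delta P_s \pmod{\cN},
\]
and the left hand side lies in $\cI\subset\cN$. The space
$\cN+\delta\cN$ is an ideal of $\cH$, and we have just seen that its
$s$-th power lies in $\cN$. By (\ref{nil}), $\delta\cN\subset\cN$.

By Step 1 the algebra $\cH(\cN)$ is bounded and invariant. It contains
$\cH$, so by maximality
\begin{equation}\label{idealizer}
\cH(\cN)=\cH .
\end{equation}

{\it Step 3.} Put $\Lambda_j=\cN^j\Lambda+\Lambda D^{-1}$ for
$0\le j\le n$, so that $\Lambda_0=\Lambda$ and $\Lambda_n=\Lambda D^{-1}$.
Extend this decreasing chain to all $j\in{\bf Z}$ by
$\Lambda_{j+n}=\Lambda_jD^{-1}$, and let
\[
\Gamma_m=\{P\in\g:\ P\Lambda_j\subset\Lambda_{j+m}\mbox{ for all }j\}.
\]
Then $\Gamma_l\Gamma_m\subset\Gamma_{l+m}$, $\cH\subset\Gamma_0$ and
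$\cN\subset\Gamma_1$. Since $\cH$ is open, $\Gamma_m\subset\cH$ for large
$m$. Suppose that $\Gamma_m\subset\cH$ for some $m\ge1$. Then $\Gamma_m$
is an ideal of $\cH$ whose elements induce nilpotent maps, so
$\Gamma_m\subset\cN$. It follows that
$\Gamma_{m-1}\cN\subset\Gamma_m\subset\cN$, and (\ref{idealizer}) gives
$\Gamma_{m-1}\subset\cH$. By descending induction $\cH=\Gamma_0$.

{\it Step 4.} Choose a basis of $\Lambda$ adapted to the flag
$\Lambda_j/\Lambda D^{-1}$, $0\le j\le n$, and let $S^{-1}$ be the matrix
with these columns. By Step 3 the algebra $S\cH S^{-1}$ lies in
$\g_{\le0}$ and contains $x$ and all $E_{ij}$ with $i\le j$. So for
$Y\in S\al S^{-1}$ the operators $[Y,x]$ and $[Y,E_{ij}]$, $i\le j$, have
order at most zero. The first condition gives $Y\in\g_{\le1}$. The others
say that $(Y)_{=1}$ commutes with all upper triangular matrices, so it is
scalar. Thus $Y\in\n$.\eop

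We call $U\in\g_{\ge0}$ {\it unimodular} if it has an inverse in
$\g_{\ge0}$. For $0\le k<n$ put
\begin{equation}
T_k=\begin{pmatrix}D\,1_k&0\\0&1_{n-k}\end{pmatrix}.
\end{equation}
All block matrices below refer to the partition $n=k+(n-k)$.

\prop{4}{\it Let $R$ be a nontrivial $R$-matrix of differential type. Then
there are a unimodular operator $U$ and an integer $k$, $0\le k<n$, such
that
\begin{equation}\label{normal}
T_kU\,(\Pi P-P)\,U^{-1}T_k^{-1}\in\n\qquad\mbox{for all }P\in\g .
\end{equation}
For $n=1$ one can take $U=1$ and $k=0$.}

\pf Let $\al$ be the image of $\Pi-1$. As in \cite{STS}, equation
(\ref{YB}) can be written as
\[
[\Pi P-P,\Pi P'-P']=(\Pi-1)\bigl([\Pi P,P']+[P,\Pi P']-[P,P']\bigr),
\]
so $\al$ is a Lie subalgebra. If $\Pi P'=0$, then (\ref{YB}) gives
$\Pi[\Pi P-P,P']=0$. So $\ker\Pi$ is an ideal of $\al$, and it is open by
(\ref{difftype}). If $\al$ were unbounded, then $\ker\Pi$ would be
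unbounded by (\ref{xtrick}), and $R$ would be trivial by Proposition 2.
Hence $\al$ is bounded, and Proposition 3 gives $S$ with
$S\al S^{-1}\subset\n$.

For large $j$ we have $(D^jS)_{\ge0}=G'D^jS$, where
\[
G'=1-(D^jS)_{<0}\,S^{-1}D^{-j}\in1+\g_{<0}.
\]
Conjugation by $G'D^j$ preserves $\n$, so we may assume that $S$ is a
differential operator.

Next we use the usual column reduction. Choose a unimodular $U$ for which
the orders $k_1,\dots,k_n\ge0$ of the columns $c_1,\dots,c_n$ of $SU^{-1}$
have the least sum. We claim that the leading coefficients $\ell_j\in K^n$
of these columns are independent. Suppose that $\sum_j\ell_j\lambda_j=0$
is a nontrivial relation. Among the indices with $\lambda_i\ne0$ take one
with the largest $k_i$. Replacing $c_i$ by
$\sum_jc_j\lambda_jD^{k_i-k_j}$ is a unimodular operation which lowers
$k_i$, a contradiction. Therefore
\[
S=G\Delta U,\qquad \Delta=\operatorname{diag}(D^{k_1},\dots,D^{k_n}),
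\]
where $G\in\g_{\le0}$ and $(G)_{=0}$ is invertible. It follows that
$U\al U^{-1}\subset\Delta^{-1}\n\Delta$. For $i\ne j$ the $(i,j)$ entry of
any element of $U\al U^{-1}$ thus has order at most $k_j-k_i$.

By (\ref{difftype}) we have $\g=\g_{\ge0}+\al$, and hence
$\g=\g_{\ge0}+U\al U^{-1}$. Applying this to $E_{ij}D^{-1}$ we get
$k_j-k_i\ge-1$ for all $i\ne j$. So the $k_i$ differ by at most one. After
absorbing a permutation matrix in $U$ we have $\Delta=D^mT_k$ for some $m$
and some $0\le k<n$. This gives (\ref{normal}). For $n=1$ the operator $U$
is a function, and conjugation by it preserves $\n$.\eop

We can now write down the transformation. A {\it formal solution} of
(\ref{hier}) is one whose coefficients are power series in
$t=(t_1,\dots,t_r)$ over $K$. The map $\Pi$ is applied to each Taylor
coefficient. We keep the notation $\n$, $\g_{<0}$ for operators depending
on $t$. Smooth solutions are discussed in the final remark. The
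computations with eigenfunctions and changes of variable in the proof
follow the pattern of \cite{CSY,OR}. It is (\ref{normal}) which makes them
apply to an arbitrary $R$.

\prop{5}{\it Let $R$ be a nontrivial $R$-matrix of differential type, with
$U$ and $k$ as in (\ref{normal}). Let $L_1,\dots,L_r$ be a formal solution
of its hierarchy, and put $B_i=U(\Pi L_i)U^{-1}$.

{\rm(a)} The linear system
\begin{equation}\label{phi}
\phi_{t_i}=B_i(\phi),\qquad
\phi=\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix},\qquad
\phi|_{t=0}=\begin{pmatrix}1_k\\0\end{pmatrix}
\end{equation}
has a unique $n\times k$ matrix solution. Put
\begin{equation}\label{Q}
Q=\begin{pmatrix}D-\phi_{1,x}\phi_1^{-1}&0\\
-\phi_2\phi_1^{-1}&1_{n-k}\end{pmatrix},\qquad
\hat L_j=QUL_jU^{-1}Q^{-1},
\end{equation}
where $Q=1$ if $k=0$. Then there are scalar functions $a_i$ and matrix
functions $b_i$ such that
\begin{equation}\label{ab}
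(QB_i+Q_{t_i})Q^{-1}=(\hat L_i)_{\ge0}+a_iD+b_i .
\end{equation}

{\rm(b)} The linear system
\begin{equation}\label{Xg}
X_{t_i}=a_iX_x,\qquad g_{t_i}=a_ig_x+b_ig,\qquad
X|_{t=0}=x,\quad g|_{t=0}=1_n
\end{equation}
has a unique solution. In the independent variables $(X,t)$ the operators
\begin{equation}\label{main}
\bar L_j=g^{-1}QU\,L_j\,U^{-1}Q^{-1}g
\end{equation}
satisfy the standard hierarchy
$(\bar L_j)_{t_i}=[(\bar L_i)_{\ge0},\bar L_j]$.

{\rm(c)} The map $(L_j)\mapsto(\bar L_j)$ is a bijection from the formal
solutions of the hierarchy of $R$ onto those of the standard hierarchy.}

\pf Write $\partial_i=\partial/\partial t_i$ and $C_i=\Pi L_i-L_i$. From
(\ref{hier}) and (\ref{YB}) we get
\[
\partial_i\Pi L_j-\partial_j\Pi L_i
=\Pi\bigl([\Pi L_i,L_j]+[L_i,\Pi L_j]\bigr)=[\Pi L_i,\Pi L_j].
\]
Subtracting $\partial_iL_j-\partial_jL_i=[\Pi L_i,L_j]+[L_i,\Pi L_j]$ we
get $\partial_iC_j-\partial_jC_i=[C_i,C_j]$. Thus
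\begin{equation}\label{flat}
[\partial_i-B_i,\partial_j-B_j]=0,\qquad
[\partial_i-C_i,\partial_j-C_j]=0 .
\end{equation}

(a) By (\ref{flat}) the system (\ref{phi}) is compatible, so it has a
unique solution in power series. The block $\phi_1$ is invertible, and
$Q(\phi)=0$. Differentiating this equality we find that the differential
operator $QB_i+Q_{t_i}$ annihilates $\phi$.

Every $n\times n$ differential operator can be written as $ZQ+(z\ \ 0)$,
where $Z$ is a differential operator and $z$ is an $n\times k$ matrix
function. To see this, remove its last $n-k$ columns with the second block
row of $Q$, and divide the remaining columns by
$D-\phi_{1,x}\phi_1^{-1}$. If the operator annihilates $\phi$, then
$z\phi_1=0$, so $z=0$. Therefore
$\hat B_i=(QB_i+Q_{t_i})Q^{-1}$ is a differential operator.

From (\ref{Q}) we have $Q=WT_k$ with $W\in1+\g_{<0}$. So by (\ref{normal})
\[
\hat C_i:=\hat B_i-\hat L_i
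=W\bigl(T_kUC_iU^{-1}T_k^{-1}\bigr)W^{-1}+W_{t_i}W^{-1}\in\n .
\]
Hence $(\hat C_i)_{\ge0}=a_iD+b_i$ with scalar $a_i$. Taking the
differential part of $\hat B_i=\hat L_i+\hat C_i$ we obtain (\ref{ab}).

(b) The operators $\partial_i-\hat C_i$ are the conjugates of
$\partial_i-C_i$ by $QU$, so they commute. Since
$[\n,\g_{<0}]\subset\g_{<0}$, the operators $\partial_i-a_iD-b_i$ commute
too. The coefficient of $D$ in their commutators shows that the vector
fields $\bar\partial_i=\partial_i-a_iD$ commute. So (\ref{Xg}) is
compatible and has a unique solution.

The substitution $x\mapsto X=x+O(t)$ is defined on power series by
Taylor's formula and is invertible. Since $\bar\partial_iX=0$, the field
$\bar\partial_i$ is the derivative with respect to $t_i$ at fixed $X$. The
equation for $g$ says that $g^{-1}(\partial_i-a_iD-b_i)g=\bar\partial_i$.
Conjugation by $g$ preserves $\g_{\ge0}$ and $\g_{<0}$, so (\ref{ab})
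gives
\[
g^{-1}(\partial_i-\hat B_i)g=\bar\partial_i-(\bar L_i)_{\ge0}.
\]
The substitution $D=X_xD_X$ also preserves $\g_{\ge0}$ and $\g_{<0}$, so
$(\bar L_i)_{\ge0}$ has the same meaning in both variables. The equations
$[\partial_i-\hat B_i,\hat L_j]=0$ therefore become the standard
hierarchy.

(c) A formal solution is determined by its value at $t=0$. We check that
every commuting family in $\g$ occurs as such a value. Suppose that the
equations with the times $t_1,\dots,t_{m-1}$ have been solved for all
$L_j$, and solve the equations with the time $t_m$ recursively in powers
of $t_m$. The commutators $[L_i,L_j]$ satisfy a homogeneous linear
equation in $t_m$, so they remain zero. By (\ref{YB}) the operators
$Z_{ij}=\partial_iL_j-[\Pi L_i,L_j]$, $i<m$, then satisfy
\[
\partial_mZ_{ij}=[\Pi L_m,Z_{ij}]+[\Pi Z_{im},L_j],
\]
so they remain zero as well. The Taylor coefficients of $L_j$ have bounded
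orders. This follows from $\partial_iL_j=[C_i,L_j]$, (\ref{normal}) and
$[\n,\g_{\le N}]\subset\g_{\le N}$.

The same holds for the standard hierarchy. At $t=0$ the map (\ref{main})
is conjugation by $T_kU$, which is a bijection on commuting families.\eop

The map (\ref{main}) preserves products, so it takes $L_j=L^j$ to
$\bar L_j=\bar L^j$. Composing one such map with the inverse of another,
we get a transformation between the hierarchies of any two nontrivial
$R$-matrices of differential type on $\g$. For $n=1$ it consists of gauge
and reciprocal transformations only.

Let us see what this gives in the situation of \cite{GZ}. For the second
$R$-matrix in (\ref{known}), with $\varepsilon\ne0$, we have
$a_i=\varepsilon(L^i)_{=0}$ and $b_i=-(L^i)_{=0}$. For
$\Pi P=(P)_{\ge2}$ we have $a_i=-(L^i)_{=1}$ and the same $b_i$. So the
two vector fields differ by $[aD,L]$, where
$a=(L^i)_{=1}+\varepsilon(L^i)_{=0}$. This is the relation from which the
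operator $\mathcal T$ of \cite{GZ} is built.

The initial conditions in (\ref{Xg}) serve only to make the map unique.
The proof of (b) works for any solution with $X_x$ and $g$ invertible. For
the deformed hierarchy we may take $g=e^{x/\varepsilon}$, and for $X$ the
variable of \cite{Ser}. If $L=uD+v+D^{-1}w$, then
$dX=u^{-1}(dx+\sum_ia_idt_i)$ and
\begin{equation}
\bar L=D_X+c+\psi D_X^{-1}\chi,\qquad c=v+\frac u\varepsilon,\quad
\psi=e^{-x/\varepsilon},\quad \chi=uwe^{x/\varepsilon}.
\end{equation}
The second flow of the three field system of \cite{SB,GZ} becomes
\begin{equation}
c_{t_2}=0,\qquad \psi_{t_2}=(D_X+c)^2\psi+2\psi^2\chi,\qquad
\chi_{t_2}=-(D_X-c)^2\chi-2\psi\chi^2 .
\end{equation}
Up to a time independent gauge this is the AKNS system, and the original
variable is recovered as $x=-\varepsilon\ln\psi$.

For matrices there are $R$-matrices of a kind that does not occur for
$n=1$. We construct them from Frobenius parabolic subalgebras, as Stolin
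did for loop algebras \cite{St}. The extra difficulty is that a
differential equation has to be solved in local terms. We call $R$
{\it local} if each coefficient of $\Pi P$ is a linear differential
expression in the entries of the coefficients of $P$.

\prop{6}{\it Let $0<k<n$, with $k$ and $n$ coprime. There is a nontrivial
local $R$-matrix of differential type with constant coefficients for which
(\ref{normal}) holds with this $k$ and with no other. For every unimodular
$U$ its hierarchy has a formal solution $L$ such that no gauge and
reciprocal transformation takes $ULU^{-1}$ to a solution of the standard
hierarchy.}

\pf Let $\mathfrak p$ be the Lie algebra of constant traceless matrices
with zero upper right block. By a theorem of Elashvili \cite{El}, see also
\cite{GG}, for coprime $k$ and $n$ there is a constant matrix $f$ such
that the form $\omega(p,p')=\tr(f[p,p'])$ is nondegenerate on
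$\mathfrak p$. Let $\gamma(p,p')=\tr(p_{11}p'_{11})$, where $p_{11}$ is
the upper left block. This form is invariant on $\mathfrak p$. Define
$J:\mathfrak p\to\mathfrak p$ by $\omega(Jp,p')=\gamma(p,p')$.

We claim that $J$ is nilpotent. Let $h\in\mathfrak p$ be the principal
element \cite{GG}, defined by $\omega(h,p)=\tr(fp)$ for all
$p\in\mathfrak p$. By the Jacobi identity
\[
\omega([h,p],p')+\omega(p,[h,p'])=\omega(h,[p,p'])=\omega(p,p').
\]
Replacing $p$ by $Jp$ and using the invariance of $\gamma$ we get
$[\operatorname{ad}h,J]=J$. Then $[\operatorname{ad}h,J^m]=mJ^m$, so all
positive powers of $J$ are traceless, and the claim follows.

Put
\[
\mathfrak b=\{P\in\g_{\le0}:\ \tr(P)_{=0}=0,\quad
(P)_{=-1}-[(P)_{=0},f]\in K\}.
\]
Modulo $\g_{\le-2}$, elements of $\g_{\le0}$ multiply as if $D$ were
central. So $\mathfrak b$ is a Lie subalgebra by the Jacobi identity. We
show that
\begin{equation}\label{split}
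\g=\g_{\ge0}\oplus T_k^{-1}\mathfrak b\,T_k .
\end{equation}
For given $P$ we need a unique $Y\in\g_{\ge0}$ such that
$P'=T_k((P)_{<0}+Y)T_k^{-1}$ lies in $\mathfrak b$. Since
$T_k\g_{<0}T_k^{-1}\subset\g_{\le0}$, we must have
$T_kYT_k^{-1}\in\g_{\le0}$. This means that
\[
Y=\begin{pmatrix}a&0\\cD+b&d\end{pmatrix},\qquad
T_kYT_k^{-1}=p+\begin{pmatrix}a_x&0\\b&0\end{pmatrix}D^{-1},\qquad
p=\begin{pmatrix}a&0\\c&d\end{pmatrix},
\]
with blocks $a,b,c,d$ over $K$. The condition $\tr(P')_{=0}=0$ fixes
$\tr p$. Under the trace form, the annihilator of $\mathfrak p$ in $M_n$
is the direct sum of the scalars and the lower left blocks. So
$(P')_{=-1}-[(P')_{=0},f]$ can be made scalar by a choice of $b$ if and
only if it annihilates $\mathfrak p$, and then $b$ is unique. For the
traceless part $p^0$ of $p$ this condition prescribes the functional
$\omega(p^0,\cdot)+\gamma(p^0_x,\cdot)$ on $\mathfrak p$. It therefore has
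the form
\[
p^0+Jp^0_x=\xi ,
\]
where $\xi$ is a known differential expression in the coefficients of $P$.
As $J$ is nilpotent, the unique solution is the finite sum
$p^0=\sum_{m\ge0}(-J)^mD^m(\xi)$. This proves (\ref{split}).

The projection $\Pi P=(P)_{\ge0}-Y$ onto the first summand is local, has
constant coefficients and satisfies (\ref{YB}). It vanishes on
$\g_{\le-3}$, it is nontrivial, and (\ref{normal}) holds with $U=1$.

Suppose that (\ref{normal}) also holds with $U'$ and $k'$. Put
$S=T_{k'}U'T_k^{-1}$, so that $S\mathfrak bS^{-1}\subset\n$. The powers of
an element of $S\mathfrak bS^{-1}$ have bounded orders. Hence
$S\mathfrak bS^{-1}\subset\g_{\le0}$, and $\mathfrak b$ preserves the
lattices $S^{-1}\cO^nD^j$. Choose $j$ so that this lattice lies in $\cO^n$
but not in $\cO^nD^{-1}$. Its image in $K^n$ is nonzero and invariant
under $sl_n(K)$, so the lattice is $\cO^n$. Thus
$S^{-1}D^j\in GL_n(\cO)$. The order of the Dieudonn\'e determinant is
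additive on products. It vanishes on $GL_n(\cO)$ and on unimodular
operators, because both groups are generated by elementary matrices and by
diagonal matrices with entries of order zero. We get $k-k'+nj=0$, so
$k'=k$.

Finally, let $U$ be unimodular. Since (\ref{normal}) fails for the integer
$0$, there is $C\in U(\ker\Pi)U^{-1}$ with $C\notin\n$. Fix
$N>\operatorname{ord}C$. There is $u\in M_n$ such that $[C,uD^N]$ has
order greater than $N$. If the leading coefficient of $C$ is not scalar,
take a matrix $u$ which does not commute with it. Otherwise
$\operatorname{ord}C\ge2$, and by (\ref{xtrick}) we can take $u=1$ or
$u=x$. Let $L$ be the formal solution with $r=1$ and
$ULU^{-1}|_{t=0}=uD^N-C$. Then
\[
(ULU^{-1})_t\,|_{t=0}=[uD^N,uD^N-C]=[C,uD^N],
\]
so $ULU^{-1}$ has higher order than its initial value. Gauge and
reciprocal transformations do not change either order. But a solution of
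the standard equation $\bar L_t=-[(\bar L)_{<0},\bar L]$ has the same
order as its initial value.\eop

The proposition applies with $k=1$ for every $n\ge2$. For $n=2$ and
$f=-E_{12}/(2\varepsilon)$ the construction gives
\begin{equation}\label{ex}
\Pi P=(P)_{\ge0}+\varepsilon
\begin{pmatrix}\alpha&0\\(\varepsilon\alpha_x-\beta)D&-\alpha\end{pmatrix},
\end{equation}
where $\alpha=(D\circ P_{12})_{=-1}$ and $\beta=(P_{11}-P_{22})_{=-1}$.
This deformation of the standard $R$-matrix is quadratic in $\varepsilon$.
For $\varepsilon\ne0$ its hierarchy is reduced to the standard one by
(\ref{main}) with $U=1$ and $k=1$.

\vspace{0.3cm}

\noindent{\bf Remark.}\, Formal series were used so that nonlocal
$R$-matrices are covered and (\ref{phi}) is always solvable. If $R$ is
local, then (\ref{YB}), (\ref{difftype}) and (\ref{normal}) are
differential identities. They hold for polynomial coefficients, and hence
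for smooth ones. Suppose that $R$ is real and that the coefficients of
$R$, $U$ and $U^{-1}$ are smooth near a given point. Then the proofs of
(a) and (b) apply to smooth real solutions near that point, and $X$ and
$g$ exist locally by the Frobenius theorem. For $k=0$, in particular for
$n=1$, nothing else is needed. For $k>0$ one must be given a smooth
solution of $\phi_{t_i}=B_i(\phi)$ with $\det\phi_1\ne0$. The bijection in
(c) is asserted for formal solutions only.

\end{document}
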